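# INVERSE SCATTERING ON THE LINE FOR A NONLINEAR SCHRÖDINGER EQUATION WITHOUT ANALYTICITY

Claude

*Autonomous unpublished manuscript*

**Abstract:** The stationary Schrödinger equation on the line is studied with a nonlinear potential that is measurable and compactly supported in space, and only smooth in the wave function. The scattering data are shown to determine the potential itself, and not merely its Taylor series. Uniqueness holds at small amplitudes whenever the linear part has no bound states, and at all amplitudes for defocusing potentials of Kerr type. If negative energies are admitted, it holds at all amplitudes for every smooth, globally Lipschitz nonlinearity. The main step is a strong unique continuation theorem at a single energy.

**Mathematics Subject Classification:** 34A55, 34L25, 34L30, 32D15

**Keywords:** inverse scattering, nonlinear potential, unique continuation, analytic discs

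## 1. INTRODUCTION

We study the real solutions of
$$-u''+Q(x,u)\,u=k^2u,\qquad x\in\mathbf R,\tag{1.1}$$
and write $F(x,u)=Q(x,u)u$ and $\lambda=k^2$. We call $F$ *admissible* if it is real, measurable in $x$, zero for $x\notin[0,b]$, and $C^\infty$ in $u$, with $F(x,0)=0$ and each $\partial_u^nF$ bounded on bounded sets. Nonlinearities that agree for almost every $x$ are identified. The linear part of the potential is $q_0(x)=\partial_uF(x,0)$. Potentials of the form $Q(x,|u|^2)$ are included through their real solutions.

For $k>0$, a real solution on the whole line satisfies
$$u=\operatorname{Re}\big(\varepsilon e^{-ikx}\big),\quad x\le0;\qquad u=\operatorname{Re}\big(\mathcal S(k;\varepsilon)e^{-ikx}\big),\quad x\ge b,$$
with $\varepsilon\in\mathbf C$. The scattering data consist of the map $\varepsilon\mapsto\mathcal S(k;\varepsilon)$, or equivalently of the transfer map
$$T_\lambda:\big(u(0),u'(0)\big)\mapsto\big(u(b),u'(b)\big).$$
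This map is defined on the open set of initial values whose solutions exist on $[0,b]$, and it also makes sense for $\lambda\le0$. The inverse problem asks whether the transfer maps determine $F$.

Aktosun, Papanicolaou, and Zisis [1] solved the inverse problem when $Q$ is an entire power series in $u$, by recovering its coefficients one at a time. For a smooth $Q$ that procedure cannot detect a term such as $h(x)e^{-1/u^2}$. Nonlinearities have also been recovered from time-dependent scattering [2,3], and general smooth ones from boundary data of elliptic equations in two or more dimensions [4–6]; see [7] for a survey. Those results draw on an infinite-dimensional family of solutions. For (1.1), linearization at a nonzero solution yields only a $2\times2$ matrix, the linearized potential changes with $k$, and $T_\lambda$ need not be analytic in $\lambda$. We know of no earlier uniqueness theorem for (1.1) with a general non-analytic potential.

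We prove the following. Only one of the two nonlinearities being compared has to satisfy the stated conditions; the other is any admissible one.

* The small-amplitude data for real $k$ determine $F$ in a full neighborhood of $u=0$ if $q_0$ has no bound states. The data for all real $\lambda$ do so for every admissible $F$ (Theorem 6.1).
* The data for real $k$ determine $F$ everywhere if $q_0$ has no bound states and $Q$ increases with $|u|$ to $+\infty$, uniformly for $x\in[0,b]$. The data for all real $\lambda$ determine every admissible $F$ that is globally Lipschitz in $u$ (Theorem 6.2).

These statements rest on Theorem 5.3. It says that if two nonlinearities agree to infinite order along one stable solution, and their transfer maps at that one energy agree near it, then they coincide near it. Thus the scattering data enforce a quasi-analytic behavior that the coefficients themselves do not have.

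The proof uses first integrals that are holomorphic in the slope $u'$. Such functions were introduced for this equation by Manakov and Santini [8], and constructed away from the real axis by Grinevich and Santini [9]. The associated complex surface is a version of the twistor spaces of [10,11], and our way of correcting a Hardy projection follows an idea of Pestov and Uhlmann [12]. Section 4 adapts the edge-of-the-wedge theorem of Airapetyan and Henkin [13] by means of the Baouendi–Treves approximation [14].

Two earlier results are close to Theorem 5.3. Boman [15] passed from flatness to vanishing in a linear, real-analytic setting. Local boundary rigidity of smooth Riemannian surfaces near a strictly convex boundary point was recently proved in [16]; see [17] for the linear problem. Our Proposition 5.2 is a counterpart of [16] for Newton's equation. Theorem 5.3 needs no convex boundary, no open set of agreement, and no smoothness in $x$. None of [8–17] is used as a black box.

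The plan is as follows. Section 2 recovers the Taylor coefficients and normalizes the equation. Section 3 constructs the holomorphic first integrals, and Section 4 extends the data holomorphically. Section 5 proves unique continuation, and Section 6 recovers the potential. Section 7 gives examples and states what remains open.

## 2. PRELIMINARIES

Let $\mu(q)$ be the lowest Dirichlet eigenvalue of $-d^2/dx^2+q$ on $[0,b]$. A solution $\gamma$ of (1.1) on $[0,b]$ is *stable* if $\lambda<\mu\big(\partial_uF(\cdot,\gamma(\cdot))\big)$. Equivalently,
$$-y''+\partial_uF(x,\gamma(x))\,y=\lambda y\tag{2.1}$$
has a solution that is positive on the closed interval $[0,b]$.

Let $F_1,F_2$ be admissible, with transfer maps $T^{(1)}_\lambda,T^{(2)}_\lambda$. We say that $F_1-F_2$ is *flat along* $\gamma$ if $\partial_u^n(F_1-F_2)(x,\gamma(x))=0$ for all $n\ge0$ and almost all $x$. We say that $F_1=F_2$ *near* $\gamma$ if they agree on $\{|u-\gamma(x)|<\delta\}$ for some $\delta>0$.

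The first proposition is essentially contained in [1].

**Proposition 2.1.** *Suppose that $T^{(1)}_\lambda=T^{(2)}_\lambda$ near the origin for each $\lambda$ in an open interval. Then $F_1-F_2$ is flat along $u=0$.*

PROOF: The differentials at the origin are the transfer matrices of the linear parts. They are entire in $\lambda$, so they agree for all $\lambda$. The zeros of two of their entries are the Dirichlet and the Dirichlet–Neumann eigenvalues, and these two spectra determine the potential [18]. Hence $F_1$ and $F_2$ have the same $q_0$.

Suppose inductively that $F_1-F_2=g(x)u^n+O(|u|^{n+1})$ with $n\ge2$. Let $y$ be a real solution of $-y''+q_0y=\lambda y$. Let $u_j$ solve the $j$th equation with the initial values of $sy$. Then $z=u_1-u_2$ has zero Cauchy data at both ends, is $O(s^n)$, and satisfies
$$-z''+(q_0-\lambda)z=-s^ngy^n+O(s^{n+1}).$$
Multiplying by $y$ and integrating gives $\int_0^bgy^{n+1}dx=0$. This identity is polynomial in the initial values of $y$ and entire in $\lambda$. It therefore holds for every $k\in\mathbf C$ when $y$ is the solution equal to $e^{-ikx}$ for $x\le0$. By [1, Theorem 5.1], the only $g\in L^2(0,b)$ with this property is $g=0$. ∎

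We next consider equations $u''=F_j(x,u)$ on $[-10,10]$. A solution is *small* if $|(\gamma(0),\gamma'(0))|\le1/50$. The pair $(F_1,F_2)$ is *$\eta$-normalized* if the following hold.

* Each $F_j$ is smooth in $u$, vanishes unless $|x|\le1$ and $|u|\le1$, and satisfies $F_j(x,0)=0$ and $|\partial_u^nF_j|\le\eta$ for $0\le n\le5$.
* For every small solution $\gamma$ of the first equation, some solution $\tilde\gamma$ of the second equals $\gamma$ for $|x|\ge1$. We call $\tilde\gamma$ the *partner* of $\gamma$.

For small $\eta$, small solutions satisfy $|\gamma|<1/2$. Since $|F_j|\le\eta|u|$, any nonzero solution has at most one zero in $[-10,10]$.

**Proposition 2.2.** *Let $\gamma$ be a stable solution for $F_1$. Suppose that $F_1-F_2$ is flat along $\gamma$, and that $T^{(1)}_\lambda=T^{(2)}_\lambda$ near $(\gamma(0),\gamma'(0))$. For every $\eta>0$ there is a change of variables $u=\gamma+syv$, $t=t(x)$, with $s>0$ and $y(x)>0$, that turns the two equations into an $\eta$-normalized pair on $|t|\le1$, $|v|\le1/2$.*

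PROOF: Let $y$ be a positive solution of (2.1). Put $t=-1+c\int_0^xy^{-2}$, with $c$ chosen so that $t(b)=1$. The equations become
$$\frac{d^2v}{dt^2}=\frac{y^3}{c^2s}\Big[F_j(x,\gamma+syv)-F_j(x,\gamma)-syv\,\partial_uF_j(x,\gamma)\Big].$$
The right side and each of its $v$-derivatives are $O(s)$ for $|v|\le1$. Multiply it by a fixed cutoff in $v$, extend it by zero for $|t|>1$, and take $s$ small. Equality of the transfer maps provides the partners. ∎

## 3. HOLOMORPHIC FIRST INTEGRALS

In Sections 3–5, $C$ and the constants in $O(\cdot)$ are absolute, $\eta$ is sufficiently small, and $x,t\in[-10,10]$. In this section $F$ is either member of an $\eta$-normalized pair, and
$$X=\partial_x+p\,\partial_u+F(x,u)\,\partial_p.$$
For complex $p$, the symbol $\partial_p$ denotes the holomorphic derivative. Let $\Pi_\pm$ be the projections of $L^2(\mathbf R)$ onto the Hardy spaces $\mathcal H_\pm$ of the upper and lower half planes.

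**Proposition 3.1.** *There is a $\mathbf C^2$-valued function $\Phi(x,u,p)$, defined for $u\in\mathbf R$ and $\operatorname{Im}p\ge0$ and holomorphic in $p$, such that*
$$\big|\partial_u^i\partial_p^j\big[\Phi-(u-xp,\,p)\big]\big|\le C\eta,\qquad i+j\le2,\tag{3.1}$$
*and these derivatives are continuous. For $|u|\le2$ it is locally Lipschitz and satisfies $X\Phi=0$.*

PROOF: Let $\gamma(t)$ be the solution with real Cauchy data $(u,p)$ at $x$, and let $\gamma^0(t)=u+p(t-x)$. We have
$$\gamma(t)-\gamma^0(t)=\int_x^t(t-s)F(s,\gamma(s))\,ds.$$
Hence $\gamma-\gamma^0$ and its $(u,p)$-derivatives of order at most three are $O(\eta(t-x)^2)$, and $\partial_p\gamma(t)=(t-x)(1+O(\eta))$.

For $t\ne x$ we may therefore use $u'=\gamma(t)$ as a variable in place of $p$. Then
$$p=\frac{u'-u}{t-x}+\vartheta(x,u,t,u'),\qquad \vartheta=-\frac1{t-x}\int_x^t(t-s)F(s,\gamma(s))\,ds.$$
The integral equation for the two-point problem $\gamma(x)=u$, $\gamma(t)=u'$ is a contraction. Differentiating it shows that the $u$-derivatives of $\gamma(s)$ of orders one through five, at fixed $u'$, are bounded by $C$. Thus
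$$|\partial_u^n\vartheta|\le C\eta,\qquad 0\le n\le5.\tag{3.2}$$

Let $\psi(x,u)$ be complex valued, measurable in $x$, $C^4$ in $u$, and zero for $|u|\ge3$. Put $\|\psi\|=\max_{n\le4}\sup|\partial_u^n\psi|$. Its Hardy components $\psi_\pm$ in the variable $u$ satisfy
$$|\partial_u^n\psi_\pm|\le C\|\psi\|(1+|u|)^{-1-n},\qquad n\le3.$$
For real $p$ define
$$a(x,u,p)=\int_{-10}^x\psi_-(t,\gamma(t))\,dt-\int_x^{10}\psi_+(t,\gamma(t))\,dt,$$
so that $Xa=\psi$. The $L^2(dp)$-norm of $(1+|\gamma(t)|)^{-1}$ is at most $C|t-x|^{-1/2}$. Hence the $(u,p)$-derivatives of $a$ of order at most three have $L^2(dp)$-norm at most $C\|\psi\|$, and they depend continuously on $(x,u)$ in that norm.

Put $A[\psi]=\Pi_+a$, with the projection taken in $p$. By the Sobolev inequality, the derivatives of $A[\psi]$ of order at most two are continuous and bounded by $C\|\psi\|$ on $\operatorname{Im}p\ge0$.

To compute $XA[\psi]$, define $a^0$ like $a$, with $\gamma^0$ in place of $\gamma$. Then $a^0\in\mathcal H_+$ and $(\partial_x+p\partial_u)a^0=\psi$. So $e=a-a^0$ satisfies $Xe=-F\partial_pa^0\in\mathcal H_+$. For $|u|\le3$ we also have
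$$|e|+|\partial_ue|\le C\|\psi\|\int_{-10}^{10}\frac{(t-x)^2\,dt}{(1+|p|\,|t-x|)^2}\le\frac{C\|\psi\|}{(1+|p|)^2}.$$
Thus $p\,\partial_ue$, and with it $\partial_xe$, is bounded in $L^2(dp)$. We may apply $\Pi_-$ to the equation for $e$, integrated in $x$. Using $A[\psi]=a-\Pi_-e$ and $p\,\Pi_-f=\Pi_-(pf)+\frac1{2\pi i}\int f$, we get
$$XA[\psi]=\psi-K\psi,\qquad K\psi:=\frac1{2\pi i}\,\partial_u\int_{\mathbf R}e\,dp,\qquad |u|\le3.\tag{3.3}$$

In $\int e\,dp$, fix $t$ and change variables from $p$ to $u'$. The term $1/(t-x)$ in $\partial p/\partial u'$ cancels the contribution of $a^0$. We integrate the remaining term by parts; nothing is left at infinity, because $\psi_\pm\to0$ there and $\gamma-\gamma^0$ and $\vartheta$ are bounded. This gives
$$K\psi=\frac1{2\pi i}\int_{-10}^{10}\!\int_{\mathbf R}\partial_{u'}\psi_\pm(t,u')\,\partial_u\vartheta\,du'\,dt,$$
where $\pm$ is the sign of $t-x$.

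Let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. By (3.2), $\|\chi K\psi\|\le C\eta\|\psi\|$. A Neumann series therefore solves
$$\psi_1-\chi K\psi_1=xF,\qquad \psi_2-\chi K\psi_2=-F,$$
with $\|\psi_j\|\le C\eta$. Set $\Phi=(u-xp+A[\psi_1],\ p+A[\psi_2])$. By (3.3), $X\Phi=0$ for $|u|\le2$ and real $p$. This identity, integrated in $x$, extends holomorphically to $\operatorname{Im}p>0$. It also gives the Lipschitz property in $x$. ∎

We now describe the range of $\Phi$. Let $L_x(\zeta_1,\zeta_2)=(\zeta_1+x\zeta_2,\zeta_2)$. For $V=(U,P)\in\mathbf C^2$ with $U=u+i\beta$, $|\beta|\le1$, and $\rho=\operatorname{Im}P\ge0$, put
$$J_x(V)=L_x\big[\Phi(x,u,P)+i\beta\,\Phi_u(x,u,P)\big].$$
By (3.1), $J_x(V)-V$ has Lipschitz constant at most $C\eta$.

If $\rho>0$, let $\gamma$ be the real solution with Cauchy data $\operatorname{Re}V$ at $x$, and put
$$t=x-\beta/\rho,\qquad S_xV=\big(t,\ \gamma(t),\ \gamma'(t)+i\rho\big).$$
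We call $V$ *regular* if $|\beta|\le1$, $\rho>0$, $|t|\le10$, and $|\gamma|\le2$ between $x$ and $t$. Finally, let
$$Z=\{(x,u,p):|x|<10,\ |u|<1,\ \operatorname{Im}p>0\}.$$

**Proposition 3.2.**

(i) *If $V$ is regular, then $|L_x\Phi(S_xV)-J_x(V)|\le C\eta|\beta|$.*

(ii) *Let $V_0=(U_0,P_0)$ and $\ell>0$ satisfy $|\operatorname{Im}U_0|\le\ell$, and suppose that every $V$ with $|V-V_0|\le\sqrt\eta\,\ell$ is regular. If $L_x\zeta=J_x(V_0)+O(\eta\ell)$, then $\zeta=\Phi(S_xV)$ for one of these $V$.*

(iii) *$\Phi$ is a locally bi-Lipschitz homeomorphism of $Z$ onto an open subset of $\mathbf C^2$. If $f$ is locally Lipschitz on an open subset of $Z$, is holomorphic in $p$, and satisfies $Xf=0$, then $f\circ\Phi^{-1}$ is holomorphic.*

PROOF: (i) Evaluate $\Phi+i\rho(s-t)\Phi_u$ at $(s,\gamma(s),\gamma'(s)+i\rho)$, and call the result $g(s)$. Then $g(t)=\Phi(S_xV)$ and $L_xg(x)=J_x(V)$. From $X\Phi=0$ and $X\Phi_u=-F_u\Phi_p$ we obtain
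$$g'(s)=\rho(s-t)\,\big(\rho\,\Phi_{uu}-iF_u\Phi_p\big)=O\big(\eta|\beta|(1+\rho)\big).$$
Since $(1+\rho)|x-t|\le21$, integration proves (i).

(ii) By (i), the continuous map $V\mapsto V+L_x\zeta-L_x\Phi(S_xV)$ sends the ball $|V-V_0|\le\sqrt\eta\,\ell$ to within $C\eta\ell$ of $V_0$. Brouwer's theorem gives a fixed point.

(iii) Let $z=(x,u,p)$ and $z'=(t,u',p')$ lie in $Z$, with $\Delta=|\Phi(z)-\Phi(z')|\le\eta$. By (3.1),
$$p'=p+O(\eta),\qquad u'+(x-t)p'=u+O(\eta).$$
Hence $z'=S_xV$ for a regular $V$ with $\beta=(x-t)\operatorname{Im}p'$. Since $L_x\Phi(z)=J_x(u,p)$, part (i) gives $|V-(u,p)|\le C\Delta+C\eta|\beta|$. As $u$ is real, $|\beta|\le|V-(u,p)|$. Thus $|V-(u,p)|\le C\Delta$, and in particular $|x-t|\operatorname{Im}p'\le C\Delta$. So $\Phi$ is injective with a locally Lipschitz inverse. It is open by invariance of domain.

At almost every point, the differentials of the two components of $\Phi$ are independent, so they span the annihilator of $X$ and $\partial_{\bar p}$. The form $df$ lies in that annihilator. Thus the locally Lipschitz function $f\circ\Phi^{-1}$ satisfies the Cauchy–Riemann equations almost everywhere, and is holomorphic. ∎

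## 4. HOLOMORPHIC EXTENSION OF THE SCATTERING DATA

Let $(F_1,F_2)$ be $\eta$-normalized. From now on $\Phi$, $J_x$, and $S_x$ belong to $F_1$, while $\tilde\Phi$ belongs to $F_2$. If $\gamma$ is a small solution with real Cauchy data $(u,p)$ at $x$, define
$$w(x,u,p)=\tilde\Phi\big(x,\tilde\gamma(x),\tilde\gamma'(x)\big).\tag{4.1}$$
This function is constant along $\gamma$, and it equals $\tilde\Phi$ for $|x|\ge1$. We show that it extends holomorphically in $p$ also for $|x|<1$.

**Proposition 4.1.** *There is an absolute constant $r\in(0,1/100)$ with the following property. Let*
$$\Omega=\{|x|<2,\ |u|<r,\ |p|<r,\ \operatorname{Im}p>0\}.$$
*There is a holomorphic function $W_*$ on $\Phi(\Omega)$ such that $W_*\circ\Phi$ extends continuously to $\overline\Omega$ and equals $w$ for real $p$.*

PROOF: For $y\in\mathbf R^2$ let $E(y)=\Phi(0,y)=J_0(y)$. The map $(y,v)\mapsto E(y)+iv$ differs from $y+iv$ by a $C\eta$-Lipschitz map, so it is a bi-Lipschitz homeomorphism of $\mathbf R^2\times\mathbf R^2$ onto $\mathbf C^2$. For $|v|\le1$ and $v_2\ge0$,
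$$E(y)+iv=J_0(y+iv)+O(\eta|v|).\tag{4.2}$$
Put $r_0=1/100$ and introduce the cones
$$\Gamma_\pm=\{3v_2\le\pm v_1\le7v_2\},\qquad \Gamma_0=\{|v_1|\le3v_2\}.$$

*Step 1: the two outer wedges.* By Proposition 3.2(iii), $W=\tilde\Phi\circ\Phi^{-1}$ is holomorphic on $\Phi(Z\cap\{|x|>1\})$. Let $|y|,|v|\le r_0$ and $0\ne v\in\Gamma_\pm$. By (4.2) and Proposition 3.2(ii) with $\ell=|v|$, we have $E(y)+iv=\Phi(S_0V)$ with $|V-y-iv|\le\sqrt\eta\,|v|$. The first coordinate of $S_0V$ has modulus between $2$ and $8$. Hence $W$ is holomorphic near $E(y)+iv$, and
$$W(E(y)+iv)=\tilde\Phi(S_0V)=w(0,y)+O(|v|).$$
So $W$ extends continuously to $v=0$ from both wedges, with the same value $w(0,y)$.

*Step 2: approximation.* Write $\zeta^2=\zeta_1^2+\zeta_2^2$ and define the entire functions
$$W_\tau(\zeta)=\frac\tau\pi\int_{z=E(y),\ |y|\le r_0}e^{-\tau(\zeta-z)^2}W(z)\,dz_1\wedge dz_2.$$
Let $\zeta=E(y_0)+iv$ with $|y_0|\le r_0/4$, $|v|\le r_0/10$, and $v\in\Gamma_\pm$. Choose a cutoff $0\le\chi\le1$, supported in $|y|<r_0$, equal to $1$ for $|y|\le r_0/2$, and with $|\nabla\chi|\le4/r_0$. By Stokes' theorem we may move the surface of integration to $z(y)=E(y)+i\chi(y)v$. To justify this at the edge, first shift both surfaces by $i\sigma v$ and then let $\sigma\downarrow0$.

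On the new surface, $z(y_0)=\zeta$ and $\operatorname{Re}(\zeta-z(y))^2\ge|y-y_0|^2/2$. Substitute $y=y_0+y'/\sqrt\tau$ and use
$$\int_{\mathbf R^2}e^{-(Ny')^2}\det N\,dy'=\pi,$$
valid for complex matrices $N$ near the identity. It follows that $W_\tau(\zeta)\to W(\zeta)$ as $\tau\to\infty$, uniformly for these $\zeta$.

*Step 3: the middle wedge.* Let $\zeta_0=E(y)+iv$ with $0\ne v\in\Gamma_0$. Put $e=(1000v_2,0)$ and $E_\pm=E(y\pm e)$. Consider the polynomial curve
$$\zeta(t)=\tfrac{1+t}2E_++\tfrac{1-t}2E_-+(1-t^2)\big(\zeta_0-\tfrac12(E_++E_-)\big),\qquad t\in\mathbf C,$$
for which $\zeta(0)=\zeta_0$. Define $\theta_\pm$ by $1000\,\theta_\pm v_2+v_1=\pm5v_2$. Then $\theta_-<0<\theta_+$ and $|\theta_\pm|\le0.008$. The two arcs $t=s+i\theta_\pm(1-s^2)$, $-1\le s\le1$, bound a lens containing $t=0$.

Since $E(y)-y$ is $C\eta$-Lipschitz, on these arcs we have
$$\zeta(t)=E(y+se)+(1-s^2)\big[iv_2(\pm5,1)+R\big],$$
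where $|R|\le3|\theta_\pm||v|+C\eta|e|\le v_2/10$. Hence $\zeta(t)=E(y')+iv'$ with $v'\in\Gamma_\pm$ and $|y'-y|+|v'|\le C|v|$. Apply the maximum principle on the lens to $W_\tau-W_{\tau'}$. By Step 2, for some absolute $r_1>0$ the functions $W_\tau$ converge uniformly on
$$\mathcal W=\{E(y)+iv:\ |y|,|v|\le r_1,\ v\in\Gamma_0\}.$$
Call the limit $W_*$. It is continuous, and $W_*(E(y))=w(0,y)$.

*Step 4: the inclusion $\Phi(\overline\Omega)\subset\mathcal W$.* Let $(x,u,p)\in\overline\Omega$ and $\rho=\operatorname{Im}p$. Let $y$ be the Cauchy data at $0$ of the solution with data $(u,\operatorname{Re}p)$ at $x$. If $\rho=0$, then $\Phi(x,u,p)=E(y)$. Otherwise $(x,u,p)=S_0(y+iv)$ with $v=\rho(-x,1)$. Proposition 3.2(i) and (4.2) then give
$$\Phi(x,u,p)=E(y)+iv+O(\eta\rho).$$
Since $|x|\le2$, this point lies in $\mathcal W$ when $r$ is small. On the open set $\Phi(\Omega)$, the uniform limit $W_*$ is holomorphic. ∎

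## 5. UNIQUE CONTINUATION IN THE AMPLITUDE

We first reduce flatness to agreement on one side of the solution. We then show that one-sided agreement spreads to the other side.

**Proposition 5.1.** *Let $(F_1,F_2)$ be $\eta$-normalized, with $F_1-F_2$ flat along $u=0$. Let $F_3=F_1$ for $u\le0$ and $F_3=F_2$ for $u>0$. Then the transfer maps of $u''=F_1$ and $u''=F_3$ across $[-1,1]$ agree near the origin.*

PROOF: Fix $|x|\le1$. For real $|p|<r$, let $\gamma$ solve the first equation with Cauchy data $(0,p)$ at $x$, and put
$$d(p)=\big(\tilde\gamma(x),\ \tilde\gamma'(x)-p\big)\in\mathbf R^2.$$
Flatness and Gronwall's inequality give $d(p)=O(|p|^n)$ for every $n$, with constants depending on $n$ and on the $F_j$. By Proposition 4.1,
$$G(p)=L_x\big[W_*(\Phi(x,0,p))-\tilde\Phi(x,0,p)\big]$$
is holomorphic in the upper half of the disc $|p|<r$ and continuous up to the diameter. On the diameter $G=Md$, where
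$$M(p)=\int_0^1L_x\,D_{u,p}\tilde\Phi\big(x,(0,p)+s\,d(p)\big)\,ds.$$
By (3.1), $|M-I|+|M'|\le C\eta$.

Multiplying $M-I$ by a cutoff, we obtain a matrix function $m$ with $\|m\|_{W^{1,2}(\mathbf R)}\le C\eta$ and $m=M-I$ for $|p|\le r/2$. The equation
$$N=-2i\,\Pi_+\operatorname{Im}(m+Nm)$$
is a contraction in the algebra $W^{1,2}(\mathbf R)$. Its solution $N$ is $O(\eta)$ and extends holomorphically to the upper half plane. It satisfies $\operatorname{Im}N=-\operatorname{Im}(m+Nm)$, so $(I+N)(I+m)$ is real.

Hence $(I+N)G$ is real on $(-r/2,r/2)$ and continues across that interval by reflection. It vanishes to infinite order at $p=0$, so it is zero. Therefore
$$d(p)=0,\qquad |p|<r/2.$$

Now let $\gamma\not\equiv0$ be a sufficiently small solution of the first equation. If $\gamma$ vanishes at a point of $[-1,1]$, then $\tilde\gamma$ vanishes there with the same slope. Conversely, suppose that $\tilde\gamma$ has Cauchy data $(0,p)$ at such a point. The solution of the first equation with these data has partner $\tilde\gamma$, so it is $\gamma$.

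Thus $\gamma$ and $\tilde\gamma$ have the same zeros, the same slopes there, and the same sign throughout $[-1,1]$. The function equal to $\gamma$ where $\gamma\le0$, and to $\tilde\gamma$ elsewhere, solves $u''=F_3(x,u)$. It has the same Cauchy data as $\gamma$ at $\pm1$. ∎

**Proposition 5.2.** *Let $(F_1,F_2)$ be $\eta$-normalized, with $F_1=F_2$ for $u\le0$. Then $F_1=F_2$ near $u=0$.*

PROOF: *Step 1: extension of $w$.* We assign a partner to every solution $\gamma$ of the first equation. If $\gamma(10)\ge\gamma(-10)$, let $\tilde\gamma$ be the solution of the second equation that equals $\gamma$ for $x\le-1$. Otherwise let it equal $\gamma$ for $x\ge1$. For small solutions this is the earlier partner. In all cases $|\tilde\gamma-\gamma|\le C\eta$. So (4.1) now defines $w$ for $|u|\le1$ and all real $p$, and $w$ is constant along any arc of $\gamma$ on which $|\gamma|\le1$.

Suppose that $\gamma(x)<0$. Since $\gamma$ has at most one zero, $\gamma\le0$ on $[-10,x]$ in the first case and on $[x,10]$ in the second. Hence $\tilde\gamma=\gamma$ on that interval, and so $w=\tilde\Phi$ for $u<0$.

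Let $\Omega_-=\{|x|<2,\ -1<u<0,\ \operatorname{Im}p>0\}$. By Proposition 3.2(iii), $\tilde\Phi\circ\Phi^{-1}$ is holomorphic on $\Phi(\Omega_-)$. On $\Omega\cap\Omega_-$ the functions $\tilde\Phi$ and $W_*\circ\Phi$ are holomorphic in $p$ and have the same boundary values, so they agree. Since $\Phi$ is injective, we obtain a single holomorphic function $W$ on $\Phi(\Omega\cup\Omega_-)$. The function $W\circ\Phi$ is continuous up to real $p$, where it equals $w$.

*Step 2: a family of discs.* Put $h=r/4$ and fix $|x|\le1$. For $0<\delta<1/2$ consider the closed disc
$$D_\delta=\{p:\ \delta(|p|^2+h^2)\le h\operatorname{Im}p\}.$$
On it, with $\rho=\operatorname{Im}p$, we have
$$2\delta|p|\le\rho,\qquad \delta|p|^2\le h\rho,\qquad \delta|p|\le h.\tag{5.1}$$
For $|u|\le h/4$ define the holomorphic map
$$\zeta_u(p)=\Phi(x,u,p)+i\delta p\,\Phi_u(x,u,p),\qquad p\in D_\delta.$$

Put $V_0=(u+i\delta p,p)$ and $\ell=\delta|p|$. Taylor's formula gives $L_x\zeta_u(p)=J_x(V_0)+O(\eta\ell^2)$. By (5.1), every $V$ with $|V-V_0|\le\sqrt\eta\,\ell$ is regular, and $S_xV=(t,u',p')$ satisfies
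$$|t-x|\le\tfrac12+O(\sqrt\eta),\qquad u'=u-\frac{\delta|p|^2}\rho+O(\sqrt\eta),\qquad p'=p+O(\sqrt\eta).\tag{5.2}$$
The real solution used to define $S_xV$ has modulus at most $2h$ between $x$ and $t$. By Proposition 3.2(ii), $\zeta_u(p)=\Phi(S_xV)$ for one of these $V$.

On $\partial D_\delta$ we have $\delta|p|^2/\rho=h|p|^2/(|p|^2+h^2)$. If $|p|\ge2h$, this is at least $4h/5$, and (5.2) places $S_xV$ in $\Omega_-$. If $|p|\le2h$, then (5.2) places $S_xV$ in $\Omega$. If $u=-h/4$, then $S_xV\in\Omega_-$ for every $p\in D_\delta$. Thus
$$\zeta_u(\partial D_\delta)\subset\Phi(\Omega\cup\Omega_-)\quad\text{for }|u|\le h/4,\qquad \zeta_{-h/4}(D_\delta)\subset\Phi(\Omega_-).\tag{5.3}$$

*Step 3: vanishing of the moments.* Consider the Banach space of continuous maps $\zeta:D_\delta\to\mathbf C^2$ that are holomorphic in the interior. Those with $\zeta(\partial D_\delta)\subset\Phi(\Omega\cup\Omega_-)$ form an open subset. On that subset the function
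$$\mathcal M_n(\zeta)=\oint_{\partial D_\delta}W(\zeta(p))\,(p+i)^{-n}\,dp,\qquad n\ge3,$$
is holomorphic. By (5.3) and Cauchy's theorem, it vanishes in a neighborhood of $\zeta_{-h/4}$. It therefore vanishes on the connected component containing $\zeta_{-h/4}$. By (5.3), this component contains every $\zeta_u$ with $|u|\le h/4$.

Let $\delta\to0$. On $\partial D_\delta$, $|W(\zeta_u(p))|$ is bounded by a constant multiple of $1+|p|$, independently of $\delta$. So the part $|p|\ge R$ of the integral tends to zero as $R\to\infty$, uniformly in $\delta$. The part of the circle with $|p|\le R$ converges to $[-R,R]$.

If $p\to p_0\in\mathbf R$, then $V\to(u,p_0)$. Every limit point of $S_xV$ therefore lies on the real trajectory through $(x,u,p_0)$, on an arc where $|\gamma|\le2h$. By Step 1, $W(\zeta_u(p))\to w(x,u,p_0)$. Consequently,
$$\int_{\mathbf R}w(x,u,p)\,(p+i)^{-n}\,dp=0,\qquad n\ge3,\quad |x|\le1,\quad |u|\le h/4.\tag{5.4}$$
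By Cauchy's theorem, the same identities hold with $\tilde\Phi$ in place of $w$.

*Step 4: conclusion.* Fix $(x,u)$ as in (5.4). Let $\gamma$ have real Cauchy data $(u,p)$ at $x$, and put
$$d(p)=\big(\tilde\gamma(x)-u,\ \tilde\gamma'(x)-p\big),\qquad G(p)=L_x\big[w(x,u,p)-\tilde\Phi(x,u,p)\big].$$
For large $|p|$, both $\gamma$ and $\tilde\gamma$ cross the strip $|u|\le1$ within an interval of length $O(1/|p|)$. Each is therefore within $O(1/|p|)$, in $C^1$, of the line they share at one end. Thus $d\in L^2(\mathbf R)$. By (3.1), $|G-d|\le C\eta|d|$.

The functions $(p+i)^{-n}$ with $n\ge3$ span a dense subspace of $\mathcal H_+$, since $(p+i)^{-2}$ is outer. Hence (5.4) gives $\Pi_-G=0$. Because $d$ is real,
$$\|d\|_2=\sqrt2\,\|\Pi_-d\|_2=\sqrt2\,\|\Pi_-(d-G)\|_2\le C\eta\|d\|_2.$$
So $d=0$ almost everywhere. For small $p$ it vanishes everywhere, by continuity.

Every sufficiently small $\gamma$ thus equals its partner, and so $F_1(x,\gamma(x))=F_2(x,\gamma(x))$ for almost every $x$. A countable dense set of such solutions gives $F_1=F_2$ near $u=0$. ∎

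**Theorem 5.3.** *Let $F_1,F_2$ be admissible, let $\lambda\in\mathbf R$, and let $\gamma$ be a stable solution for $F_1$. Suppose that $F_1-F_2$ is flat along $\gamma$, and that $T^{(1)}_\lambda=T^{(2)}_\lambda$ near $(\gamma(0),\gamma'(0))$. Then $F_1=F_2$ near $\gamma$.*

PROOF: By Proposition 2.2 we may assume that $\gamma=0$ and that the pair is $\eta$-normalized. The function $F_3$ of Proposition 5.1 is smooth in $u$, by flatness. Apply Proposition 2.2 to $(F_1,F_3)$ on $[-1,1]$; that change of variables preserves the sign of $u$. Proposition 5.2 then gives $F_1=F_3$ near $u=0$. Thus $F_1=F_2$ for small positive $u$. Replacing $u$ by $-u$ gives the other side. ∎

## 6. UNIQUE RECOVERY OF THE POTENTIAL

Throughout this section $F_1=Q_1u$ and $F_2$ are admissible, $q_0=\partial_uF_1(\cdot,0)$, and $\Lambda$ is an open interval with
$$\inf\Lambda<\mu(q_0).\tag{6.1}$$
This condition is automatic for $\Lambda=\mathbf R$. For real wavenumbers, where $\Lambda=(0,\infty)$, it reads $\mu(q_0)>0$.

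The inequality $\mu(q_0)>0$ holds whenever $-d^2/dx^2+q_0$ has no bound states on the line. Indeed, the quadratic form on the line is then nonnegative, so $\mu(q_0)\ge0$. If $\mu(q_0)=0$, the Dirichlet ground state extended by zero would minimize that form. It would then solve the differential equation on the whole line, which is impossible.

**Theorem 6.1.** *Assume (6.1).*

(i) *If $T^{(1)}_\lambda=T^{(2)}_\lambda$ near the origin for each $\lambda\in\Lambda$, then $F_1=F_2$ on $[0,b]\times(-\delta,\delta)$ for some $\delta>0$.*

(ii) *Suppose that, for each $\lambda\in\Lambda$, the two transfer maps agree wherever both are defined. Let $(\lambda_s,\gamma_s)$, $0\le s\le1$, be a continuous path in $\Lambda\times C^1[0,b]$ of stable solutions for $F_1$, with $\gamma_0=0$. Then $F_1=F_2$ near every $\gamma_s$.*

PROOF: By Proposition 2.1, $F_1-F_2$ is flat along $u=0$. By (6.1), the zero solution is stable for some $\lambda\in\Lambda$. So (i) follows from Theorem 5.3.

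For (ii), consider the set of $s$ for which $F_1-F_2$ is flat along $\gamma_s$. It contains $0$ and is closed. For $s$ in this set, $\gamma_s$ solves both equations, so both transfer maps are defined near its initial values. Theorem 5.3 gives $F_1=F_2$ near $\gamma_s$. The set is therefore also open, and equals $[0,1]$. ∎

**Theorem 6.2.** *Assume (6.1), and suppose that, for each $\lambda\in\Lambda$, the two transfer maps agree wherever both are defined. Then $F_1=F_2$ on all of $[0,b]\times\mathbf R$ in each of the following cases.*

(i) *$Q_1$ is bounded, and $\partial_uF_1(x,u)\ge q_*(x)$ for a bounded function $q_*$ with $\inf\Lambda<\mu(q_*)$.*

(ii) *$\Lambda$ is unbounded above, $u\,\partial_uQ_1\ge0$, and $Q_1(x,u)\to+\infty$ as $|u|\to\infty$, uniformly for $x\in[0,b]$.*

PROOF: (i) Fix $\lambda\in\Lambda$ with $\lambda<\mu(q_*)$. Every solution exists on $[0,b]$ and is stable. Scaling its initial values joins it to zero. Every point $(x,u)$ lies on the graph of some solution, so Theorem 6.1(ii) applies.

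(ii) Any solution $\gamma$ that is positive on $[0,b]$ is stable. To see this, note that
$$-\gamma''+\big(\partial_uF_1(x,\gamma)-\lambda\big)\gamma=\gamma^2\,\partial_uQ_1(x,\gamma)\ge0.$$
Multiply by the positive Dirichlet ground state $\phi$ of the linearized operator, whose eigenvalue is $\mu$, and integrate. This gives
$$(\mu-\lambda)\int_0^b\gamma\phi\,dx\ge\gamma(0)\phi'(0)-\gamma(b)\phi'(b)>0.$$

Fix $a>0$. Choose $\lambda_0<\lambda_1$ in $\Lambda$ with $\lambda_0<\mu(q_0)$ and $\lambda_1>\sup_xQ_1(x,a)$. We solve (1.1) with $u(0)=u(b)=s$ as $(s,\lambda)$ moves along two segments, from $(0,\lambda_0)$ to $(a,\lambda_0)$ and then to $(a,\lambda_1)$.

The implicit function theorem starts a branch at the zero solution. The branch is positive for small $s>0$, because zero is stable. By the preceding paragraph, the theorem continues the branch through every positive solution. Choose $R$ with $Q_1>\lambda_1$ for $u\ge R$. The maximum principle gives $\gamma\le\max(a,R)$, so the branch is precompact in $C^1$. A nonnegative limit with $s>0$ is positive, since a nonzero solution has no double zero. Hence the branch reaches $(a,\lambda_1)$.

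The final solution is concave wherever it is less than $a$, and it equals $a$ at both ends. So it is at least $a$ everywhere. By the intermediate value theorem, the graphs along the branch cover $[0,b]\times[0,a]$. Theorem 6.1(ii) gives $F_1=F_2$ on that set. Since $a$ is arbitrary, and negative $u$ is treated in the same way, the proof is complete. ∎

## 7. EXAMPLES

**Terms invisible to every order.** On $[0,b]$ let
$$Q(x,u)=q_0(x)+g(x)u^2+h(x)e^{-1/u^2},$$
with bounded measurable coefficients satisfying $q_0\ge0$, $g\ge c>0$, and $h\ge0$. The Taylor series of the scattering data at zero amplitude does not depend on $h$. Nevertheless, by Theorem 6.2(ii), the data for real $k$ distinguish this potential from every other admissible one.

**Saturable media.** Suppose that $Q$ and $u\,\partial_uQ$ are bounded, with no condition on their signs. Theorem 6.2(i), with a constant $q_*$, shows that the data for all real $\lambda$ determine $Q$. If also $\partial_uF\ge-c$ with $c<\pi^2/b^2$, then the data for $k$ in any interval $(0,k_0)$ suffice.

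**Stability is needed in Theorem 5.3.** When $q_0=0$, the zero solution is stable for $0<k<\pi/b$. Let $k>\pi/b$. Take $F_1=e^{-1/u^2}$ for $0\le x\le b-\pi/k$ and $F_1=0$ elsewhere, and put
$$F_2(x,u)=-F_1(x-\pi/k,-u).$$
If $u(x)$ solves the first equation, then $-u(x-\pi/k)$ solves the second and equals $u(x)$ outside $(0,b)$. The transfer maps at this $k$ therefore coincide. Both nonlinearities are flat at $u=0$, yet they differ in every neighborhood of it. Thus the threshold $k=\pi/b$ is sharp.

**Flatness is needed in Theorem 5.3.** Choose a smooth positive $y\not\equiv1$ that equals $1$ near $0$ and $b$ and satisfies $\int_0^by^{-2}dx=b$. At $\lambda=0$, the linear potential $y''/y$ has the solutions $y$ and $y\int_0^xy^{-2}$. They have the same Cauchy data at both ends as $1$ and $x$. So this nonzero potential has the same transfer map as the zero potential, although the zero solution is stable.

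Two cases are not settled here. The first is the recovery of a non-analytic potential from real $k$ alone when $\mu(q_0)\le0$. The second is its recovery at amplitudes that no path of stable solutions reaches, as can happen for unbounded focusing potentials. The third example shows that in these regimes an argument cannot in general work at one energy at a time.
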